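# A short proof of the high-resolution formula for scalar quantization with a Rényi entropy constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreitmeier and Linder found the sharp high-rate distortion of scalar quantizers under a Rényi entropy constraint of order $\alpha\in[-\infty,0)\cup(0,1)$. We give a short proof using only textbook measure theory. The lower bound follows from an inequality for a single, arbitrary cell, together with Hölder's inequality and Fatou's lemma. The proof needs no continuity, boundedness or unimodality of the density, and it works for every distortion exponent $r>0$. For bounded densities it also gives the formula for $1<\alpha<1+r$, as Kreitmeier and Linder conjectured.

## 1. Results and background

Let $X$ be a real random variable with law $\mu$ and density $f$. Let $M=(\inf\operatorname{supp}\mu,\ \sup\operatorname{supp}\mu)$, and fix $r>0$.

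A *quantizer* is a Borel map $q:\mathbb R\to\mathbb R$ with countable range. Its values $c$ are the *codepoints*, and the sets $q^{-1}(c)$ are the *cells*. If $p_i$ are the nonzero cell probabilities, its distortion and its Rényi entropy of order $\alpha\ne1$ are
$$
D(q)=E|X-q(X)|^r,\qquad H_\alpha(q)=\frac1{1-\alpha}\log\sum_i p_i^\alpha ,
$$
with $H_{-\infty}(q)=-\log\inf_i p_i$. Put
$$
D_\alpha(R)=\inf\{D(q):H_\alpha(q)\le R\}
$$
and
$$
C(r)=\frac1{2^r(1+r)},\qquad a_1=\frac{1-\alpha+\alpha r}{1-\alpha+r},\qquad a_2=\frac{1-\alpha+r}{1-\alpha}.
$$
For $\alpha=-\infty$, set $a_1=1-r$ and $a_2=1$.

**Theorem 1.** *Suppose that either*

1. *$0<\alpha<1$ and $E|X|^{r+\delta}<\infty$ for some $\delta>0$, or*
2. *$-\infty\le\alpha<0$ and $\operatorname{ess\,inf}_M f>0$.*

*Then*
$$
\lim_{R\to\infty}e^{rR}D_\alpha(R)=C(r)\Big(\int_M f^{a_1}\Big)^{a_2}<\infty. \tag{1}
$$

**Theorem 2.** *Formula (1) also holds if $1<\alpha<1+r$, the density is essentially bounded, and $E|X|^{r+\delta}<\infty$ for some $\delta>0$.*

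### Previous work

The fixed-rate case $\alpha=0$ and the Shannon case $\alpha=1$ go back to Zador. Rigorous general proofs are due to Bucklew and Wise [2], Graf and Luschgy [3], and Gray, Linder and Li [4]. Koch and Vazquez-Vilar [6] gave another proof of the scalar lower bound for $\alpha=1$. Kreitmeier [7] determined the asymptotics for $\alpha\ge1+r$.

Kreitmeier and Linder [10, Theorem 3.4] proved Theorem 1 under additional assumptions: $r>1$, $f$ is bounded, and $f$ is weakly unimodal in case 1 and continuous on $M$ in case 2. Weakly unimodal means that $f$ is continuous on its support and that $\{f\ge l\}$ is a compact interval for all small $l>0$. They remarked that continuity and unimodality are probably unnecessary. They also conjectured the formula for $1<\alpha<1+r$, where they obtained the companding upper bound for densities supported on a compact interval and bounded away from zero there. Their sequel [11] also lists that range as open.

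The proof in [10] is the only earlier one I know. Its lower bound uses a reduction to interval cells [9] and the exact optimal quantizers of the uniform law [8]. It then passes through piecewise constant densities, continuous densities and mixtures. Negative orders require modifying quantizers to control cells that straddle two pieces. Its upper bound combines companding, the entropy limit theorem of Rényi and Csiszár, and Pierce's lemma for the tails.

### What is new

Sections 2–4 prove Theorem 1, and hence the full theorem of [10], without any prior result on quantization. There are two simplifications.

* **The lower bound is pointwise and independent of $\alpha$.** Lemma 4 applies to any sequence of quantizers whose distortion tends to zero. It needs no information about optimal quantizers or about the shape, size or number of cells.
* **The upper bound treats the whole line at once.** Distortion and entropy are both read off at a Lebesgue point, and uniform integrability handles the tails.

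The weaker hypotheses and Theorem 2 are by-products.

Several ingredients are classical. Lemma 3 is a form of the fact that balls minimize moments (compare [3, Lemma 2.8]). Discarding an inconvenient part of each cell also occurs in [6], where the cut is by distance from the codepoint; here it is by height of the density. Companding is due to Bennett [1], and its analysis by Lebesgue differentiation appears in [12] and [10]. Optimizing a point density by Hölder's inequality is standard [5], and the optimal point density for this problem was identified in [10].

## 2. Entropy and distortion as norms

Write $\|Z\|_t=(E|Z|^t)^{1/t}$ for $0<t<\infty$, and $\|Z\|_\infty$ for the essential supremum. Inside norms and expectations, a function $h$ on $\mathbb R$ stands for $h(X)$. Note that $0<f(X)<\infty$ almost surely. Put $\kappa=C(r)^{1/r}$.

For a quantizer $q$, define
$$
Y=q(X),\qquad P=\mu\big(q^{-1}(Y)\big),\qquad \Delta=E\big[\,|X-Y|^r\mid Y\,\big]^{1/r}.
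$$
Thus $P$ is the probability of the cell containing $X$, and $\Delta$ is the $L^r$ error within that cell. For a sequence $q_n$ we write $Y_n,P_n,\Delta_n$.

For $\alpha<1$, put
$$
\beta=1-\alpha\in(0,\infty],\qquad \frac1s=\frac1\beta+\frac1r .
$$
Directly from the definitions, including when $\alpha=-\infty$,
$$
e^{H_\alpha(q)}=\|1/P\|_\beta,\qquad D(q)^{1/r}=\|\Delta\|_r. \tag{2}
$$
Since $a_1=1-s$ and $a_2=r/s$, formula (1) says that
$$
\lim_{R\to\infty}e^RD_\alpha(R)^{1/r}=\kappa\,\|1/f\|_s<\infty. \tag{3}
$$

## 3. The lower bound

**Lemma 3.** *Let $q$ be any quantizer and $u:\mathbb R\to(0,\infty)$ any function. Put $U=u(Y)$ and $\theta=E[\min\{1,U/f(X)\}\mid Y]$. Then, almost surely,*
$$
\frac{\Delta}{P}\ge\frac{\kappa\,\theta^{1+1/r}}{U}.
$$

*Proof.* Fix a cell $S=q^{-1}(c)$ of positive probability. On $\{X\in S\}$ the variables $P,\Delta,U,\theta$ are constants. The function $h=\min\{f,U\}\mathbf 1_S$ has integral $m=P\theta$. Since $h\le U$, its integral over $\{|x-c|>t\}$ is at least $m-2Ut$. Hence
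$$
P\Delta^r\ge\int|x-c|^rh(x)\,dx
\ge\int_0^{m/(2U)}rt^{r-1}(m-2Ut)\,dt
=\frac{\kappa^r m^{r+1}}{U^r}.
$$
Divide by $P^{r+1}$ and take $r$th roots. ∎

**Lemma 4.** *If $D(q_n)\to0$, then along a subsequence*
$$
\liminf_n\frac{\Delta_n}{P_n}\ge\frac{\kappa}{f(X)}\quad\text{almost surely.}
$$

*Proof.* The functions $u_k(x)=\frac1k+k\int_x^{x+1/k}f$ are positive and continuous. They converge to $f$ almost everywhere by Lebesgue's differentiation theorem.

Since $Y_n\to X$ in probability, we have $u_k(Y_n)\to u_k(X)$ in probability for each fixed $k$. Choose $n_1<n_2<\cdots$ with
$$
\Pr\big(|u_k(Y_{n_k})-u_k(X)|>1/k\big)\le1/k .
$$
Then $U_k:=u_k(Y_{n_k})\to f(X)$ in probability.

The corresponding variables $\theta_k$ of Lemma 3 satisfy $\theta_k\le1$, and bounded convergence gives
$$
E\theta_k=E\min\{1,U_k/f(X)\}\to1.
$$
So $\theta_k\to1$ in $L^1$. Along a further subsequence, $U_k\to f(X)$ and $\theta_k\to1$ almost surely. Now apply Lemma 3. ∎

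**Proof of the lower bound in (3).** Let $L=\liminf_{R\to\infty} e^RD_\alpha(R)^{1/r}$, which we may assume finite. Choose $R_n\to\infty$ and quantizers $q_n$ with
$$
H_\alpha(q_n)\le R_n,\qquad e^{R_n}D(q_n)^{1/r}\to L.
$$
Then $D(q_n)\to0$, so we may pass to the subsequence of Lemma 4. By (2), Hölder's inequality and Fatou's lemma, in that order,
$$
L\ \ge\ \liminf_n\|1/P_n\|_\beta\,\|\Delta_n\|_r
\ \ge\ \liminf_n\|\Delta_n/P_n\|_s
\ \ge\ \kappa\,\|1/f\|_s. \qquad ∎
$$

## 4. The upper bound

In case 2 the interval $M$ is bounded, so in both cases $E|X|^{r+\delta}<\infty$ for some $\delta>0$. Put
$$
w(x)=(1+|x|)^{-\gamma},\qquad\gamma=1+\delta/r.
$$
Then $\int w<\infty$ and $\|1/w\|_r<\infty$. Call a function $g$ on $M$ *admissible* if it is Lebesgue integrable and $g\ge\varepsilon w$ almost everywhere on $M$ for some $\varepsilon>0$.

### The quantizers

Let $g$ be admissible with $\int_Mg=1$. Define $q_n$ by cutting $M$ into $n$ intervals $S$ with $\int_Sg=1/n$. If $S$ has length at most $1$, its codepoint is its midpoint. Otherwise, its codepoint is any $c\in S$ with $|c|\le1+\inf_{x\in S}|x|$. Either way,
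$$
|q_n(x)|\le|x|+1\qquad(x\in M).
$$
Send the $\mu$-null set $\mathbb R\setminus M$ to any one of these codepoints.

**Lemma 5.** *We have $nP_n\to f(X)/g(X)$ almost surely, and $nD(q_n)^{1/r}\to\kappa\|1/g\|_r$.*

*Proof.* Suppose that $x,y\in M$ lie in the same interval $S$ and that $|y|\le|x|+1$. Almost everywhere between $x$ and $y$ we have $g\ge\varepsilon2^{-\gamma}w(x)$. Since $\int_S g=1/n$,
$$
n|x-y|\le K/w(x),\qquad K=2^\gamma/\varepsilon. \tag{4}
$$
Let $S_n$ be the interval containing $x$, and $\ell_n$ its length. For large $n$, (4) shows that $S_n$ contains neither $x-1$ nor $x+1$. So (4) applies to every $y\in S_n$, and $\ell_n\to0$. In particular, $q_n(x)$ is eventually the midpoint of $S_n$.

For $\mu$-almost every $x$, the values $f(x)$ and $g(x)$ are positive, and $x$ is a Lebesgue point of both functions. Thus $\int_{S_n}|f-f(x)|=o(\ell_n)$, and likewise for $g$. Consequently
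$$
\frac1n\sim g(x)\ell_n,\qquad
\mu(S_n)\sim f(x)\ell_n,\qquad
\int_{S_n}|y-q_n(x)|^rf(y)\,dy\sim\kappa^rf(x)\ell_n^{r+1}.
$$
Taking ratios gives $nP_n\to f(X)/g(X)$ and $n\Delta_n\to\kappa/g(X)$ almost surely.

Finally, (4) with $y=q_n(x)$ gives
$$
(n\Delta_n)^r\le K^rE[w(X)^{-r}\mid Y_n].
$$
The conditional expectations of one integrable variable form a uniformly integrable family. Therefore $n^rD(q_n)=E(n\Delta_n)^r\to\kappa^rEg^{-r}$. ∎

### Their entropy

Put $W_n=1/(nP_n)$, so that $e^{H_\alpha(q_n)}/n=\|W_n\|_\beta$. We claim that
$$
\limsup_n\|W_n\|_\beta\le\|g/f\|_\beta. \tag{5}
$$

In case 1 we have $\beta<1$. There are at most $n$ cells, so $EW_n\le1$. Thus $W_n^\beta$ is bounded in $L^{1/\beta}$, hence uniformly integrable, and (5) follows from Lemma 5.

In case 2 we have $1<\beta\le\infty$ and $f>0$ almost everywhere on $M$. Then $W_n=E[g/f\mid Y_n]$, because both sides equal $\int_Sg\big/\int_Sf$ on each interval $S$. Conditional expectation is a contraction on $L^\beta$, which gives (5).

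Now take any $B>\|g/f\|_\beta$ and put $n=\lfloor e^R/B\rfloor$. By (5), $H_\alpha(q_n)\le R$ for all large $R$. Also $e^R/n\to B$. Applying Lemma 5 and letting $B$ decrease to $\|g/f\|_\beta$, we obtain
$$
\limsup_{R\to\infty}e^RD_\alpha(R)^{1/r}\le\kappa\,\|g/f\|_\beta\,\|1/g\|_r. \tag{6}
$$
This is trivially true as well if $\|g/f\|_\beta=\infty$. The right side is unchanged when $g$ is multiplied by a positive constant, so (6) holds for every admissible $g$.

### The choice of $g$

Let $g_*=f^{s/r}$ and $I=Ef^{-s}$. Since $g_*/f=f^{-s/\beta}$ wherever $f>0$,
$$
\|g_*/f\|_\beta\,\|1/g_*\|_r=I^{1/\beta}I^{1/r}=\|1/f\|_s. \tag{7}
$$

In case 2, $M$ is bounded, $g_*$ is essentially bounded away from zero on $M$, and $g_*\le1+f$. So $g_*$ is admissible. Also $I<\infty$. Hence (6) and (7) give the upper bound in (3).

In case 1 we have $\|w/f\|_\beta\le\|w/f\|_1\le\int w<\infty$. By Hölder's inequality, $\|1/f\|_s\le\|w/f\|_\beta\|1/w\|_r<\infty$. For $k\ge1$, the function
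$$
g_k=\min\{kw,\ \max\{g_*,w/k\}\} \tag{8}
$$
is admissible and satisfies $\min\{g_*,kw\}\le g_k\le\max\{g_*,w/k\}$. Therefore
$$
E(g_k/f)^\beta\le I+k^{-\beta}E(w/f)^\beta,\qquad
Eg_k^{-r}\le I+k^{-r}Ew^{-r}.
$$
Insert $g_k$ in (6) and let $k\to\infty$. This gives the upper bound in (3) and completes the proof of Theorem 1. ∎

## 5. The range $1<\alpha<1+r$

This section is not needed for Theorem 1. It reuses Lemmas 3–5, none of which involves $\alpha$.

**Proof of Theorem 2.** Put $b=\alpha-1\in(0,r)$ and define $t>0$ by $1/b=1/r+1/t$. Then
$$
e^{H_\alpha(q)}=1/\|P\|_b,\qquad a_1=1+t,\qquad a_2=-r/t.
$$
So we must show that $e^RD_\alpha(R)^{1/r}\to\kappa/\|f\|_t$.

*Lower bound.* Choose $L$, $q_n$ and the subsequence as in Section 3. Hölder's inequality gives
$$
e^{H_\alpha(q_n)}D(q_n)^{1/r}=\frac{\|\Delta_n\|_r}{\|P_n\|_b}\ge\frac1{\|P_n/\Delta_n\|_t}.
$$
In Lemma 3 take the constant function $u=\|f\|_\infty$. Then $\theta=1$, so $P_n/\Delta_n\le\|f\|_\infty/\kappa$. The reverse Fatou lemma therefore applies, and Lemma 4 gives
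$$
\limsup_n\|P_n/\Delta_n\|_t\le\|f\|_t/\kappa.
$$
Hence $L\ge\kappa/\|f\|_t$.

*Upper bound.* For the quantizers of Lemma 5, Fatou's lemma gives
$$
\limsup_n \frac{e^{H_\alpha(q_n)}}n=\frac1{\liminf_n\|nP_n\|_b}\le\frac1{\|f/g\|_b}.
$$
Using this in place of (5) in the derivation of (6), we get, for every admissible $g$,
$$
\limsup_{R\to\infty}e^RD_\alpha(R)^{1/r}\le\kappa\,\frac{\|1/g\|_r}{\|f/g\|_b}. \tag{9}
$$
Take $g_k$ as in (8), now with $g_*=f^{-t/r}$, interpreted as $\infty$ where $f=0$. Put $J=Ef^t\in(0,\infty)$. As before,
$$
Eg_k^{-r}\le J+k^{-r}Ew^{-r}.
$$
Moreover $(f/g_k)^b\to f^t$ pointwise, so $\liminf_kE(f/g_k)^b\ge J$ by Fatou's lemma. Letting $k\to\infty$ in (9) gives the bound $\kappa J^{1/r-1/b}=\kappa/\|f\|_t$. ∎
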